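\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\rd{\mathrm{d}}
\def\re{\mathrm{e}}
\def\ri{\mathrm{i}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Random Stieltjes series]{Random Stieltjes series with gamma
coefficients: a short proof of the Marklof--Tourigny--Wo{\l}owski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the Stieltjes continued fraction with independent, identically
gamma-distributed coefficients, Marklof, Tourigny \& Wo{\l}owski (2007)
expressed the density of states and the rate of convergence of the Pad\'e
approximants in terms of Bessel functions, and showed that the representing
measure is singular and has the whole half-line as its spectrum. We give a
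short proof of their theorem. Probability is used only at positive values of
the argument, where one convolution integral and the ergodic theorem suffice.
Vitali's theorem does the rest, one realisation at a time, and two elementary
inequalities replace the spectral theory of random operators. The rate of
convergence is obtained at every point of the cut plane, rather than almost
everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Given positive numbers $\mathbf s=(s_1,s_2,\ldots)$, form the continued fraction
\begin{equation}
S(t):=\cfrac{1}{s_1+\cfrac{t}{s_2+\cfrac{t}{s_3+\cdots}}}\,,
\qquad t\in\Omega:=\mathbb C\setminus(-\infty,0]\,.
\label{fraction}
\end{equation}
Cutting it off after $s_n$ produces a Pad\'e approximant $S_n$ of $S$. The
denominator $Q_n$ of $S_n$ is generated by
\begin{equation}
Q_{n+1}=s_{n+1}Q_n+tQ_{n-1}\,,\qquad Q_{-1}=0\,,\quad Q_0=1\,.
\label{recurrence}
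\end{equation}

When the $s_n$ are independent and share a gamma distribution, Marklof
{\em et al.} (2007) found where the poles of $S_n$ accumulate, how fast $S_n$
tends to $S$, and what kind of measure represents $S$. The purpose of this
paper is to reach the same conclusions by elementary means. We first fix the
notation and list the classical facts that we take for granted; the theorem is
stated in \S\ref{resultSubsection}.

\subsection{The moment problem}

Suppose that $\sum_n s_n=\infty$. We use two facts from the deterministic theory
(Stieltjes 1894; Akhiezer 1965; Nikishin \& Sorokin 1991).

\begin{enumerate}
\item[(A)] The $S_n$ converge on $\Omega$, and there is a unique positive
measure $\sigma$ on $[0,\infty)$ such that
$$
S(t)=\int_0^\infty\frac{\sigma(\rd x)}{1+tx}\,.
$$
All the moments of $\sigma$ are finite. Its closed support is called its
{\em spectrum} and written $\spec(\sigma)$.

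\item[(B)] The polynomials
\begin{equation}
\psi_n(\lambda):=\sqrt{s_{2n+1}}\,\lambda^nQ_{2n}(-1/\lambda)
\label{psi}
\end{equation}
are orthonormal in $L^2(\sigma)$. The zeros of $\psi_n$ are simple and positive,
say $\lambda_{n,1}<\cdots<\lambda_{n,n}$, and a point of $\spec(\sigma)$ lies
between any two of them.
\end{enumerate}

\subsection{The density of states}

The $\lambda_{n,j}$ are the eigenvalues of the $n\times n$ truncation of the
Jacobi matrix of $\sigma$, and the points $-1/\lambda_{n,j}$ are the poles of
$S_{2n}$. Put
$$
\kappa_n:=\frac1n\sum_{j=1}^n\delta_{\lambda_{n,j}}\,.
$$
If $\kappa_n$ converges weakly to a probability measure
$\varrho(\lambda)\,\rd\lambda$, then $\varrho$ is called the {\em density of
states}.

\subsection{The complex Lyapunov exponent}

Square roots and logarithms take their principal values throughout. For
$t\in\Omega$, set
$$
G_n:=\frac{s_n}{\sqrt t}\,,\qquad u_n:=\frac{Q_n}{(\sqrt t)^n}\,,\qquad
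Z:=\sqrt t\,S\,,\qquad Z_n:=\sqrt t\,S_n\,.
$$
Let $Z^{(j)}$ be the function obtained from $Z$ when $\mathbf s$ is replaced by
$(s_{j+1},s_{j+2},\ldots)$. Equations (\ref{recurrence}) and (\ref{fraction})
become
\begin{equation}
u_{n+1}=G_{n+1}u_n+u_{n-1}\,,\qquad \frac{1}{Z^{(n)}}=G_{n+1}+Z^{(n+1)}\,,
\label{basic}
\end{equation}
with $u_{-1}=0$ and $u_0=1$.

Since $\Real G_n>0$ and $u_{n+1}/u_n=G_{n+1}+u_{n-1}/u_n$, induction shows that
$\Real(u_j/u_{j-1})>0$ for $j\ge1$. By (A),
$Z=\int(1/\sqrt t+x\sqrt t)^{-1}\sigma(\rd x)$ has positive real part, and the
same goes for each $Z^{(j)}$. Hence
\begin{equation}
f_n:=-\frac1n\sum_{j=0}^{n-1}\ln Z^{(j)}
\qquad\text{and}\qquad
g_n:=\frac1n\sum_{j=1}^{n}\ln\frac{u_j}{u_{j-1}}
\label{averages}
\end{equation}
are holomorphic on $\Omega$ and {\em take their values in the strip}
$|\Imag w|<\pi/2$. Note that $\re^{ng_n}=u_n$. The limit of $g_n$ is the
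{\em complex Lyapunov exponent}. Because of the strip, it will be enough to find
this limit for $t>0$.

\subsection{The gamma distribution: statement of the main result}
\label{resultSubsection}

From now on the $s_n$ are independent, with the common law
\begin{equation}
\frac{x^{a-1}\re^{-x/b}}{b^a\,\Gamma(a)}\,\rd x\,,\qquad x>0\,,
\label{gamma}
\end{equation}
where $a,b>0$ are fixed. In particular $\sum_n s_n=\infty$ almost surely.

We need the following standard properties of the Bessel functions $J_a$, $Y_a$
and $K_a$ (Watson 1966, \S\S3.63, 3.7, 6.22 and 15.7). They are jointly analytic
in the order and in the argument $z\in\Omega$. The function $K_a$ does not
vanish for $\Real z\ge0$, $z\neq0$. Finally, for $y>0$,
\begin{gather}
K_a(y)=\frac12\int_{-\infty}^\infty\re^{-y\cosh x-ax}\,\rd x\,,
\label{besselIntegral}\\
K_a(\ri y)=-\frac{\ri\pi}{2}\,\re^{-\ri\pi a/2}\left[J_a(y)-\ri Y_a(y)\right],
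\qquad J_a(y)Y_a'(y)-J_a'(y)Y_a(y)=\frac{2}{\pi y}\,.
\label{besselBoundary}
\end{gather}
Thus
$$
L(z):=\frac{\partial_aK_a(z)}{K_a(z)}
$$
is holomorphic near every $z\ne0$ with $\Real z\ge0$, and
$\Lambda(t):=L(2\sqrt t/b)$ is holomorphic on $\Omega$.

\begin{theorem}[Marklof {\em et al.} 2007]
\label{mainTheorem}
Let the $s_n$ be independent with the law (\ref{gamma}). Then, with probability
one:
\begin{enumerate}
\item The density of states exists and, for $\lambda>0$, equals
\begin{equation}
\varrho(\lambda)=-\frac{2}{\pi^2\lambda}\,\partial_a\left[
\frac{1}{J_a^2\left(\frac{2}{b\sqrt\lambda}\right)
+Y_a^2\left(\frac{2}{b\sqrt\lambda}\right)}\right].
\label{rho}
\end{equation}
\item $\spec(\sigma)=[0,\infty)$, and $\sigma$ has no absolutely continuous part.
\item For every $t\in\Omega$, and uniformly on compact subsets of $\Omega$,
$$
\lim_{n\to\infty}\frac{\ln|S(t)-S_n(t)|}{n}
=-2\,\partial_a\ln\left|K_a\left(\frac{2\sqrt t}{b}\right)\right|.
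$$
\end{enumerate}
\end{theorem}

The third statement is slightly stronger than the original one, which is made
for Lebesgue-almost every $t$.

\subsection{Relation to other work}

The original proof works directly at complex $t$ and on the cut. It uses
Furstenberg's theorem on products of random matrices; the two-dimensional
invariant density found by Marklof {\em et al.} (2005), with a further double
integral for $\Imag\Lambda$; a convergence theorem of Goldsheid \& Khoruzhenko
(2005) for the $\kappa_n$; Nicholson's integral for $J_a^2+Y_a^2$; and the
Men'shov--Rademacher theorem. None of these is needed here, nor any substitute
from the theory of ergodic operators.

Several of our ingredients are old. Computing the exponent for $t>0$ and
continuing it analytically is the strategy of Dyson (1953); see the review by
Forrester (2021). The law of $Z$ for $t>0$ is due to Letac \& Seshadri (1983),
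and we include a proof. The closest precedent for our calculation is in Comtet
\& Tourigny (2016, \S4), who apply that law to a string with exponentially
distributed masses and spacings, an example of Kotani (1976). Extending
convergence from a half-line to the cut plane by compactness goes back to
Stieltjes (1894). The notation, and the error formula of lemma
\ref{errorLemma}, come from Marklof {\em et al.} (2007).

That a positive Lyapunov exponent excludes absolutely continuous spectrum is the
theorem of Ishii (1973) and Pastur (1980). Simon (2007) derives a sharper form of
it from potential theory and the normalisation of the orthonormal polynomials.
Our lemma \ref{inequalityLemma} exploits the same normalisation, but needs no
potential theory. Singularity could also be approached through the small
off-diagonal entries of the Jacobi matrix, as in Dombrowski (1978) and Simon \&
Spencer (1989), at the price of invoking trace-class scattering theory.

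What this paper adds is a route on which each step takes a few lines. Continuing
the averages (\ref{averages}) themselves, and not only their expectations, makes
everything after \S\ref{exponentSection} deterministic. The product of the zeros
of $\psi_n$ gives the tightness of the $\kappa_n$. Lastly, on the cut,
$\Real\Lambda$ is a positive multiple of $\varrho$, so its positivity almost
everywhere requires no separate theorem.

The exponent is computed in \S\ref{exponentSection}. The three statements of
theorem \ref{mainTheorem} are then proved in \S\ref{densitySection},
\S\ref{singularitySection} and \S\ref{rateSection} respectively.

\section{The complex Lyapunov exponent for the gamma distribution}
\label{exponentSection}

\begin{lemma}
\label{lawLemma}
For $t>0$, the random variable $\ln Z$ is integrable and
$-\mathbb E\ln Z=\Lambda(t)$.
\end{lemma}

\begin{proof}
Put $c=\sqrt t/b$, so that $G_n$ has the density $c^ax^{a-1}\re^{-cx}/\Gamma(a)$.
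Let $X$ be independent of $\mathbf s$, with the density
$$
\frac{x^{-a-1}\re^{-c(x+1/x)}}{2K_a(2c)}\,,\qquad x>0\,;
$$
this has total mass one by (\ref{besselIntegral}). The substitution $v=1/x-1/y$
gives
$$
\int_0^y(y-x)^{a-1}x^{-a-1}\re^{-c/x}\,\rd x
=y^{a-1}\re^{-c/y}\int_0^\infty v^{a-1}\re^{-cv}\,\rd v
=y^{a-1}\re^{-c/y}\,\frac{\Gamma(a)}{c^a}\,.
$$
So $G_n+X$ has the density $y^{a-1}\re^{-c(y+1/y)}/(2K_a(2c))$, which is that of
$1/X$. By induction,
$$
\cfrac{1}{G_1+\cfrac{1}{G_2+\cdots+\cfrac{1}{G_n+X}}}
$$
has the law of $X$ for every $n$. This fraction is monotone in $X$, so it lies
between $Z_{n-1}$ and $Z_n$ and tends to $Z$. Therefore $Z$ has the law of $X$.
The density of $\ln Z$ is then $\re^{-2c\cosh x-ax}/(2K_a(2c))$, and
differentiating (\ref{besselIntegral}) in $a$ gives $-\mathbb E\ln Z=L(2c)$.
\end{proof}

Call a realisation of $\mathbf s$ {\em typical} if $\sum_n s_n=\infty$ and
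\begin{equation}
\frac1n\sum_{j=1}^n\ln s_j\to\mathbb E\ln s_1\,,\qquad
f_n(t)\to\Lambda(t)\quad\text{for every rational $t>0$}\,.
\label{typical}
\end{equation}
The shift of an independent, identically distributed sequence is ergodic, and
$\ln s_1$ is integrable. By Birkhoff's theorem and lemma \ref{lawLemma}, almost
every realisation is typical. {\em For the rest of the paper we fix a typical
realisation.} The first limit in (\ref{typical}) implies that
\begin{equation}
\frac{\ln s_n}{n}\to0\,.
\label{small}
\end{equation}

\begin{proposition}
\label{exponentProposition}
Both $f_n$ and $g_n$ converge to $\Lambda$, uniformly on compact subsets of
$\Omega$.
\end{proposition}

\begin{proof}
By (\ref{basic}),
$$
u_{n+1}+Z^{(n+1)}u_n=\frac{u_n+Z^{(n)}u_{n-1}}{Z^{(n)}}\,,
\qquad\text{and so}\qquad
u_n+Z^{(n)}u_{n-1}=\re^{nf_n}\,.
$$
For $t>0$ and $n\ge1$, equation (\ref{basic}) also gives
$0<u_{n-1}/u_n\le1/G_n$ and $0<Z^{(n)}\le1/G_{n+1}$. Hence
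$$
0\le f_n(t)-g_n(t)\le\frac1n\ln\left(1+\frac{t}{s_ns_{n+1}}\right),
$$
and the right-hand side tends to zero by (\ref{small}). So both sequences tend to
$\Lambda$ at the positive rationals.

Vitali's theorem says that a bounded sequence of holomorphic functions on a
domain converges locally uniformly if it converges on a set with a limit point in
the domain. The map $w\mapsto\tanh(w/2)$ takes the strip $|\Imag w|<\pi/2$
conformally onto the unit disc, so the theorem applies to $\tanh(f_n/2)$. The
limit has modulus less than one at $t=1$, and hence everywhere by the maximum
principle. Thus $f_n$ itself converges locally uniformly. Its limit is holomorphic
and agrees with $\Lambda$ at the positive rationals, so it is $\Lambda$. The same
argument applies to $g_n$.
\end{proof}

\section{The formula for the density of states}
\label{densitySection}

We begin with the values on the cut. For $\lambda,\varepsilon>0$, write
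\begin{equation}
t=-\frac{1}{\lambda+\ri\varepsilon}\,,\qquad z=\frac{2\sqrt t}{b}\,,\qquad
y=\frac{2}{b\sqrt\lambda}\,,\qquad M=J_a^2(y)+Y_a^2(y)\,.
\label{variables}
\end{equation}
Since $\Imag t>0$, we have $z\to\ri y$ as $\varepsilon\to0+$, locally uniformly in
$\lambda$. By (\ref{besselBoundary}), $M>0$ and
$$
|K_a(\ri y)|^2=\frac{\pi^2}{4}M\,,\qquad
\Imag\frac{\ri yK_a'(\ri y)}{K_a(\ri y)}
=\Imag\frac{y\,[J_a'(y)-\ri Y_a'(y)]}{J_a(y)-\ri Y_a(y)}=-\frac{2}{\pi M}\,.
$$
Differentiate these identities in $a$, and note that
$zL'(z)=\partial_a[zK_a'(z)/K_a(z)]$. With $\varrho$ {\em defined} by (\ref{rho}),
that is $\varrho=2\,\partial_aM/(\pi^2\lambda M^2)$, we get
\begin{equation}
\Real L(\ri y)=\frac{\partial_aM}{2M}=\frac{\pi^2\lambda M}{4}\,\varrho(\lambda)\,,
\qquad
\Imag\left[\ri yL'(\ri y)\right]=\pi\lambda\,\varrho(\lambda)\,.
\label{cutValues}
\end{equation}

\begin{proposition}
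\label{densityProposition}
The function $\varrho$ is a probability density on $(0,\infty)$, and $\kappa_n$
converges weakly to $\varrho(\lambda)\,\rd\lambda$.
\end{proposition}

\begin{proof}
By (\ref{recurrence}), $Q_{2n}$ is monic of degree $n$ with
$Q_{2n}(0)=s_1\cdots s_{2n}$. By (\ref{psi}), it is therefore
$\prod_j(t+1/\lambda_{n,j})$. Hence, for $t>0$,
\begin{equation}
\int\ln\left(1+\frac{1}{t\lambda}\right)\kappa_n(\rd\lambda)=2g_{2n}(t)\,,
\qquad
\int\ln\lambda\;\kappa_n(\rd\lambda)=-\frac1n\sum_{j=1}^{2n}\ln s_j\,.
\label{potentials}
\end{equation}
Both right-hand sides converge. Taking $t=1$ and using the inequality
$$
|\ln\lambda|\le2\ln(1+1/\lambda)+\ln\lambda\,,
$$
we see that $\int|\ln\lambda|\,\kappa_n(\rd\lambda)$ is bounded. So no mass escapes
to $0$ or to $\infty$: every subsequence of $\{\kappa_n\}$ has a further
subsequence converging weakly to a probability measure on $(0,\infty)$. Let
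$\kappa$ be such a limit.

Differentiating the first identity in (\ref{potentials}) gives
$$
\int\frac{\kappa_n(\rd\lambda')}{1+t\lambda'}=-2t\,g_{2n}'(t)
$$
for $t>0$, and hence on $\Omega$. By proposition \ref{exponentProposition}, the
right-hand side tends to $-2t\Lambda'(t)=-zL'(z)$. In the variables
(\ref{variables}), this says that
$$
\int\frac{\kappa(\rd\lambda')}{\lambda'-(\lambda+\ri\varepsilon)}
=\frac{zL'(z)}{\lambda+\ri\varepsilon}\,.
$$
By (\ref{cutValues}), the imaginary part tends to $\pi\varrho(\lambda)$ as
$\varepsilon\to0+$, locally uniformly in $\lambda>0$. The Stieltjes--Perron
inversion formula now gives $\kappa(\rd\lambda)=\varrho(\lambda)\,\rd\lambda$. All
the subsequential limits thus coincide.
\end{proof}

This is the first statement of theorem \ref{mainTheorem}.

\begin{corollary}
\label{supportCorollary}
We have $\varrho>0$ almost everywhere on $(0,\infty)$, and
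$\spec(\sigma)=[0,\infty)$.
\end{corollary}

\begin{proof}
The function $\varrho$ is real-analytic, non-negative and of integral one, so its
zeros in $(0,\infty)$ are isolated. Consequently every open interval in
$(0,\infty)$ contains at least two zeros of $\psi_n$ once $n$ is large. By (B),
every such interval meets the closed set $\spec(\sigma)$.
\end{proof}

\section{Singularity of the spectrum}
\label{singularitySection}

Let $\sigma'$ be the density of the absolutely continuous part of $\sigma$. Fix a
compact interval $I\subset(0,\infty)$ and put $w:=\min\{1,\sigma'\}$.

\begin{lemma}
\label{inequalityLemma}
For every $n$ and every $\varepsilon>0$,
$$
\int_I\ln|\psi_n(\lambda+\ri\varepsilon)|^2\,w(\lambda)\,\rd\lambda
\le1+2\pi n\varepsilon\,.
$$
\end{lemma}

\begin{proof}
The zeros of $\psi_n$ are real, so
$$
\ln|\psi_n(\lambda+\ri\varepsilon)|^2=\ln\psi_n^2(\lambda)
+\sum_{j=1}^n\ln\left(1+\frac{\varepsilon^2}{(\lambda-\lambda_{n,j})^2}\right).
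$$
Integrate over $I$ against $w$. As $\ln x\le x$ and $w\le\sigma'$, the first term
contributes at most $\int\psi_n^2\,\rd\sigma=1$. As $w\le1$, each term of the sum
contributes at most
$\int_{\mathbb R}\ln(1+\varepsilon^2/x^2)\,\rd x=2\pi\varepsilon$.
\end{proof}

\begin{proposition}
The absolutely continuous part of $\sigma$ is zero.
\end{proposition}

\begin{proof}
In the variables (\ref{variables}), equation (\ref{psi}) reads
$\psi_n(\lambda+\ri\varepsilon)=(-1)^n\sqrt{s_{2n+1}}\,u_{2n}(t)$. For fixed
$\varepsilon>0$, proposition \ref{exponentProposition} and (\ref{small}) give
$$
\frac1n\ln|\psi_n(\lambda+\ri\varepsilon)|^2
=\frac{\ln s_{2n+1}}{n}+4\Real g_{2n}(t)\to4\Real L(z)
$$
uniformly for $\lambda\in I$. By lemma \ref{inequalityLemma}, therefore,
$$
4\int_I\Real L(z)\,w(\lambda)\,\rd\lambda\le2\pi\varepsilon\,.
$$
Let $\varepsilon\to0+$. Then $L(z)\to L(\ri y)$ uniformly on $I$, and
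(\ref{cutValues}) yields
$$
\int_I\lambda\,M\,\varrho(\lambda)\,w(\lambda)\,\rd\lambda\le0\,.
$$
By corollary \ref{supportCorollary}, the factor multiplying $w$ is positive almost
everywhere. So $w$, and with it $\sigma'$, vanishes almost everywhere on $I$. The
interval $I$ was arbitrary.
\end{proof}

Together with corollary \ref{supportCorollary}, this is the second statement of
theorem \ref{mainTheorem}.

\section{The rate of convergence}
\label{rateSection}

\begin{lemma}
\label{errorLemma}
For $t\in\Omega$ and $n\ge1$,
$$
Z-Z_n=\frac{(-1)^n}{u_n}\prod_{j=0}^nZ^{(j)}\,.
$$
\end{lemma}

\begin{proof}
We have $Z_n=p_n/u_n$, where $p_n$ obeys the same recurrence as $u_n$, with
$p_{-1}=1$ and $p_0=0$. So $e_n:=Zu_n-p_n$ obeys it too, with $e_{-1}=-1$ and
$e_0=Z$. The relation $e_n=-Z^{(n)}e_{n-1}$ holds for $n=0$. If it holds for $n$,
then by (\ref{basic})
$$
e_{n+1}=\left(G_{n+1}-1/Z^{(n)}\right)e_n=-Z^{(n+1)}e_n\,.
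$$
Hence $e_n=(-1)^n\prod_{j=0}^nZ^{(j)}$.
\end{proof}

Since $S-S_n=(Z-Z_n)/\sqrt t$, the lemma and the definitions (\ref{averages}) give
$$
\frac{\ln|S(t)-S_n(t)|}{n}
=-\frac{n+1}{n}\Real f_{n+1}(t)-\Real g_n(t)-\frac{\ln|t|}{2n}\,.
$$
By proposition \ref{exponentProposition}, this converges locally uniformly on
$\Omega$ to
$$
-2\Real\Lambda(t)=-2\,\partial_a\ln\left|K_a\left(2\sqrt t/b\right)\right|.
$$
This is the third statement, and the proof of theorem \ref{mainTheorem} is
complete. \qed

\end{document}
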